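\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E_\tau}
\newcommand{\D}{\mathscr D}
\newcommand{\PP}{\mathscr P}
\newcommand{\OO}{\mathcal O}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{\mathrm d}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\dv}{\mathrm{div}\,}
\DeclareMathOperator*{\res}{res}
\newcommand{\QED}{\hfill$\blacksquare$\par\vskip 10pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A projection approach to strong asymptotics on elliptic curves}\\[8pt]
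Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an elementary proof of Bertola's theorem on the large degree behaviour of the orthogonal sections on a real elliptic curve, for an analytic weight on one of the two ovals. The expected leading term turns out to be exactly orthogonal to all sections of lower degree, and exponentially close to a section of the right degree. Each of these facts is one application of the residue theorem, and together they imply the asymptotics by orthogonal projection. We recover the formulas on and off the oval with exponentially small errors, the norms, and the location and density of the zeros. No matrix Riemann--Hilbert problem, vector bundle or singular integral equation is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Pad\'e approximation on a compact Riemann surface leads to an analogue of orthogonal polynomials, in which polynomials are replaced by meromorphic functions with prescribed poles. These \emph{orthogonal sections} were introduced by Bertola in \cite{BPade}. In genus one their recurrence relations and the interlacing of their zeros are studied in \cite{AMF}, and a related family appears in \cite{DLR,DL}.

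Their strong asymptotics on a real elliptic curve were found in \cite{B} by the nonlinear steepest descent method. That proof transforms a $2\times2$ Riemann--Hilbert problem three times and solves a matrix model problem. The determinant of the model solution has zeros, so the last step requires computing the Tyurin data of a rank two bundle, constructing a non-abelian Cauchy kernel, and proving a small norm theorem for it. We know of no other proof in the literature.

Our purpose is to prove the same result with the residue theorem, the maximum principle and the Cauchy--Schwarz inequality. Cutting the torus along the support $\gamma$ of the measure gives a cylinder. On it we write down a scalar function $F_n$, and we let $G_n$ be the sum of its two boundary values on $\gamma$. We then observe that
\begin{enumerate}
\item[(a)] $G_n$ is exactly orthogonal to the sections of degree less than $n$;
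\item[(b)] $G_n$ is exponentially close to a section of degree $n$.
\end{enumerate}
Hence $G_n$ is exponentially close in $L^2$ to a multiple of the $n$-th orthogonal section, and the maximum principle makes the estimate pointwise.

This strategy is classical in the plane. It belongs to the theory of Szeg\H o \cite[Ch.~XII, XVI]{Szego} and Widom \cite{Widom}. Point (a) is a form of the reproducing property of Widom's extremal function, and the section in (b) is an analogue of a weighted Faber polynomial \cite{Suetin}. The closest work in positive genus is by Lahiry \cite{Lahiry}, who carries out Widom's method with the scalar Cauchy kernel of \cite{BPade} and a displaced contour, the same two devices that we use for (b). That paper concerns the supremum norm on unions of discs rather than orthogonality on an oval. What we add is the observation that in the setting of \cite{B} both (a) and (b) can be checked directly, and that they suffice for the whole theorem. The asymptotic formulas themselves are due to \cite{B}, but no result of that paper is used in the proofs.

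\subsection{Setup and results}

Let $\tau=2ib$ with $b>0$, and let $\E=\C/(\Z+\tau\Z)$. Complex conjugation on $\E$ fixes the two ovals
\[
\alpha=\R/\Z,\qquad \gamma=ib+\R/\Z .
\]
Fix a point $\D\in(0,1)$ of $\alpha$. The sections of degree at most $n$ are the elliptic functions in
\[
\PP_n=\{f:\ \dv f\geq -n(0)-(\D)\}.
\]
For $n\ge1$ this space has the basis $1,\ \zeta(p)-\zeta(p-\D),\ \wp,\ \wp',\dots,\wp^{(n-2)}$, while $\PP_0=\C$. The \emph{zeros} of a nonzero section $f\in\PP_n$ are the $n+1$ points of the divisor $\dv f+n(0)+(\D)$. Thus a zero at $\D$ means that the pole there is absent.

The measure of orthogonality is $\d\mu=\e^{w(p)}\d p$ on $\gamma$, and $\langle f,h\rangle=\int_\gamma f\,\overline h\,\d\mu$, with norm $\|\cdot\|$.

\begin{assumption}
The function $w$ is real on $\gamma$, and is $1$-periodic and analytic in a strip $|\Im p-b|<\epsilon_0$. We take $0<\epsilon_0\le b$.
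\end{assumption}

The \emph{monic orthogonal section} $\pi_n\in\PP_n$ is defined by $\pi_n\perp\PP_{n-1}$ and $\pi_n(p)=p^{-n}(1+\OO(p))$ as $p\to0$; in particular $\pi_0=1$.

We represent $\E\setminus\gamma$ by the cylinder $|\Im p|<b$, taken modulo $\Z$. A point of $\gamma$ then has the two representatives $s\pm ib$ on the boundary. All Jacobi theta functions have modulus $2\tau$, that is, $\theta_j(p)=\theta_j(p;2\tau)$. We write
\[
(\theta_\star,\theta_\circ)=(\theta_2,\theta_3)\ \text{ for even } n,\qquad
(\theta_\star,\theta_\circ)=(\theta_3,\theta_2)\ \text{ for odd } n .
\]
The asymptotic formulas have three ingredients. The $g$-function is given by
\begin{equation}\label{defg}
\e^{g(p)}=\e^{\ell}\,\Phi(p),\qquad \Phi(p)=\frac{\theta_4(p)}{\theta_1(p)},\qquad \e^\ell=\frac{\theta_1'(0)}{\theta_4(0)}>0 .
\end{equation}
The Szeg\H o function is obtained from the Fourier series $w(s+ib)=\sum_{k\in\Z}w_k\e^{2\pi iks}$ by
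\begin{equation}\label{defS}
S(p)=-\sum_{k\in\Z}\frac{w_k\,\e^{2\pi ikp}}{2\cosh(2\pi kb)},\qquad S_\infty=S(0).
\end{equation}
The amplitude, which depends on $n$ only through its parity, is
\begin{equation}\label{defM}
M_n(p)=\frac{\Phi(p-\D)}{\Phi(-\D)}\ \frac{\theta_1'(0)\,\theta_\star(p)}{\theta_\star(0)\,\theta_1(p)} .
\end{equation}

\paragraph{Results.} The following two theorems are the results of \cite{B}.

\begin{theorem}[See Section \ref{secexact}]\label{thmzeros}
For every $n$ the section $\pi_n$ exists, is unique, is real on $\gamma$, and has $n+1$ simple zeros. If $n$ is odd, all of them are on $\gamma$. If $n$ is even, $n$ of them are on $\gamma$ and the last one, $x_n$, is on $\alpha$.
\end{theorem}

\begin{theorem}[See Section \ref{secproj}]\label{thmmain}
Fix $0<\epsilon<\epsilon_0$ and let $c=\min_{|\Im p|=b-\epsilon}\ln|\Phi(p)|$. Then $c>0$, and the following hold as $n\to\infty$.
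\begin{enumerate}
\item Uniformly for $|\Im p|\le b-\epsilon$,
\[
\pi_n(p)=\e^{-S_\infty}\left(M_n(p)+\frac{\OO(\e^{-nc})}{{\rm dist}(p,\D)}\right)\e^{(n-1)g(p)+S(p)} .
\]
Since $\epsilon$ can be taken arbitrarily small, this covers every compact subset of $\E\setminus\gamma$.
\item Uniformly for $s\in\R$,
\[
\pi_n(s+ib)=2\,\e^{(n-1)\ell-S_\infty}\Big[\Re\big(M_n\,\e^{S}\,\Phi^{n-1}\big)(s-ib)+\OO(\e^{-nc})\Big].
\]
\item Let $\d\mu_0=\frac1\pi\sqrt{e_1-\wp(p)}\,\d p$ on $\gamma$, where $e_1=\wp(\frac12)$. Uniformly over all arcs $I\subset\gamma$, the number of zeros of $\pi_n$ in $I$ is $n\mu_0(I)+\OO(1)$. In particular, for every continuous function $\phi$ on $\gamma$,
\[
\frac1n\sum_{z\in\gamma:\ \pi_n(z)=0}\phi(z)\ \longrightarrow\ \int_\gamma\phi\,\d\mu_0 .
\]
\item For even $n$, the zero on $\alpha$ satisfies $x_n=\frac12+\OO(\e^{-nc})$.
\item The norms satisfy
\[
\|\pi_n\|^2=2\pi\,\e^{2(n-1)\ell-2S_\infty}\,
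\frac{\theta_1(\D)^2}{\theta_4(\D)^2}\,\frac{\theta_1'(0)}{\theta_4(0)}
\left(\frac{\theta_3(0)}{\theta_2(0)}\right)^{(-1)^n}\big(1+\OO(\e^{-nc})\big).
\]
\end{enumerate}
\end{theorem}

Our exponent $c$ is twice the exponent $c_0$ stated in \cite{B}, and item 3 sharpens the weak convergence stated there. Appendix \ref{appdict} matches the two sets of formulas and records three misprints.

\paragraph{Notations.}
\begin{itemize}
\item[-] $A_r$ is the closed cylinder $\{|\Im p|\le r\}/\Z$, so that $\oint_{\partial A_r}h\,\d p=\int_0^1\big(h(s-ir)-h(s+ir)\big)\d s$. The maximum principle on $A_r$ applies to analytic functions with $h(p+1)=\pm h(p)$, since $|h|$ is then periodic.
\item[-] The letter $C$ and the constants implied by $\OO$ depend only on $\tau,\D,w,\epsilon$.
\item[-] $\zeta$ and $\wp=-\zeta'$ are the Weierstrass functions of the lattice $\Z+\tau\Z$.
\item[-] We use only the following facts on theta functions \cite[\S20.2]{DLMF}. They are entire and real on $\R$; $\theta_1$ is odd and the others are even. Under $p\mapsto p+1$, $\theta_1$ and $\theta_2$ change sign while $\theta_3$ and $\theta_4$ do not. The zeros of $\theta_1,\theta_2,\theta_3,\theta_4$ are simple and lie at $0,\frac12,\frac12+\tau,\tau$ respectively, modulo $\Z+2\tau\Z$. Finally,
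\begin{equation}\label{shift}
(\theta_1,\theta_2,\theta_3,\theta_4)(p+\tau)=\e^{-i\pi p-i\pi\tau/2}\,(i\theta_4,\theta_3,\theta_2,i\theta_1)(p).
\end{equation}
\end{itemize}

\section{Existence of the orthogonal sections and location of their zeros}\label{secexact}

The argument here is the usual count of sign changes. Its adaptation to the torus comes from \cite[\S2]{B} and, in this short form, from \cite[\S4]{AMF}. We include it to keep the paper self-contained.

\medskip\noindent{\bf Proof of Theorem \ref{thmzeros}.}
The inner product is positive definite on $\PP_n$, so the Gram--Schmidt process produces a unique $\pi_n$. The map $f\mapsto f^*$, where $f^*(p)=\overline{f(\overline p)}$, preserves each $\PP_k$ and the monic normalization, and $f^*=\overline f$ on $\gamma$. By uniqueness $\pi_n^*=\pi_n$, so $\pi_n$ is real on $\gamma$.

Let $z_1,\dots,z_k$ be the points of $\gamma$ at which $\pi_n$ changes sign. Since $\gamma$ is a circle, $k$ is even, and therefore $x=\D-\sum z_j$ lies on $\alpha$. By Abel's theorem there is $f\in\PP_k$ with zeros $z_1,\dots,z_k,x$. We scale $f$ to equal $1$ at some point of $\gamma$. Then $f^*=f$, because the two functions have the same divisor and agree at that point.

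The product $f\pi_n$ is real and does not change sign on $\gamma$, so $\langle f,\pi_n\rangle\ne0$. This forces $k\ge n$. As $k$ is even and at most $n+1$, we have $k=n+1$ for odd $n$ and $k=n$ for even $n$. In the second case Abel's theorem shows that the remaining zero is $x$. In both cases the $n+1$ zeros are distinct. \QED

\section{Projection analysis}\label{secproj}

\subsection{The $g$-function and the model function}

For $0\le\delta<b$ let $c(\delta)=\min_{|\Im p|=b-\delta}\ln|\Phi(p)|$, so that $c=c(\epsilon)$.

\begin{proposition}\label{propg}
The function $\Phi$ has the following properties.
\begin{enumerate}
\item $\Phi(p+1)=-\Phi(p)$ and $\Phi(p\pm\tau)=1/\Phi(p)$. In the strip $|\Im p|<2b$ it has no zeros, and its poles are simple and lie at the integers. Moreover $\e^\ell\Phi(p)=p^{-1}+\OO(p)$.
\item $|\Phi|=1$ on $\partial A_b$ and $|\Phi|\ge1$ on $A_b$. The function $c(\delta)$ is strictly increasing with $c(0)=0$, and $|\Phi|\le\e^{-c(\delta)}$ on $\partial A_{b+\delta}$.
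\item $\Phi(s+ib)=\e^{i\psi(s)}$, where $\psi'(s)=\sqrt{e_1-\wp(s+ib)}$ and $\int_0^1\psi'\,\d s=\pi$. In particular $\mu_0$ is a probability measure.
\end{enumerate}
\end{proposition}

\noindent{\bf Proof.}
{\bf (1.)} This is read off from the listed properties of the theta functions.

\noindent{\bf (2.)} Since $\Phi$ is real on $\R$, we have $|\Phi(s\pm ib)|^2=\Phi(s+ib)\Phi(s-ib)=1$. The function $1/\Phi$ is analytic and nonconstant on $A_b$, so by the maximum principle $\max_{A_{b-\delta}}|1/\Phi|=\e^{-c(\delta)}$ decreases strictly in $\delta$. The last bound follows from $\Phi(p)=1/\Phi(p\mp\tau)$.

\noindent{\bf (3.)} The function $L=\Phi'/\Phi$ is odd and $1$-periodic, so $L(\frac12)=0$. Also $L(p+\tau)=-L(p)$ and $L(p)=-p^{-1}+\OO(p)$. Thus $L^2-\wp$ is an elliptic function without poles, and $L^2=\wp-e_1$, which vanishes only at $\frac12$. Consequently $\psi'(s)=-iL(s+ib)$ never vanishes, and its square is $e_1-\wp$. The residue theorem gives $-2\pi i=\oint_{\partial A_b}L\,\d p=-2i\int_0^1\psi'\,\d s$, which also determines the sign of $\psi'$. \QED

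We have $w_k=\OO(\e^{-2\pi|k|\delta})$ for every $\delta<\epsilon_0$, and $w_{-k}=\overline{w_k}$. Hence the series \eqref{defS} is analytic in the strip $|\Im p|<b+\epsilon_0$ and is real on $\R$. Adding term by term,
\begin{equation}\label{Sjump}
S(s+ib)+S(s-ib)=-w(s+ib).
\end{equation}
In the same strip we define
\begin{equation}\label{defF}
U_n(p)=\Phi(p)^n\,\Phi(p-\D)\,\e^{S(p)},\qquad K_n(p)=\frac{\theta_\star(p)}{\theta_4(p)},\qquad F_n=K_nU_n .
\end{equation}
There $K_n$ is analytic, while $U_n$ has no zeros and has the polar divisor $n(0)+(\D)$ modulo $\Z$. Both are real on $\R$, and both are multiplied by $(-1)^{n+1}$ under $p\mapsto p+1$, so the \emph{model function} $F_n$ is $1$-periodic. Note that $f/U_n$ is analytic on $A_b$ for every $f\in\PP_n$.

From Proposition \ref{propg} and \eqref{Sjump}, and from \eqref{shift}, we obtain the two identities on which the proof rests:
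\begin{align}
U_n(s+ib)\,U_n(s-ib)&=|U_n(s\pm ib)|^2=\e^{-w(s+ib)},\label{Ujump}\\
K_n(p+\tau)&=-K_n(p-\tau)=-i\,\frac{\theta_\circ(p)}{\theta_1(p)} .\label{Kjump}
\end{align}
Comparing \eqref{defF} with \eqref{defg} and \eqref{defM} gives
\begin{equation}\label{kappa}
F_n=\kappa_n\,\e^{-S_\infty}M_n\,\e^{(n-1)g+S},\qquad
\kappa_n=K_n(0)\,\Phi(-\D)\,\e^{S_\infty-n\ell}\in\R\setminus\{0\}.
\end{equation}
In particular $F_n(p)=\kappa_np^{-n}(1+\OO(p))$ as $p\to0$. Our candidate for $\kappa_n\pi_n$ on $\gamma$ is the real function
\begin{equation}\label{defG}
G_n(s+ib)=F_n(s+ib)+F_n(s-ib)=2\,\Re F_n(s\pm ib),
\end{equation}
which is bounded uniformly in $n$ by \eqref{Ujump}.

\subsection{The three lemmas}

\begin{lemma}[Exact orthogonality]\label{lemorth}
For every $f\in\PP_n$,
\[
\langle f,G_n\rangle=2\pi\,\frac{\theta_\circ(0)}{\theta_1'(0)}\ \frac{f}{U_n}(0).
\]
In particular $G_n\perp\PP_{n-1}$.
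\end{lemma}

\noindent{\bf Proof.}
Let $\Omega(p)=K_n(p+\tau)f(p)/U_n(p)$. It is $1$-periodic, and by \eqref{Kjump} its only possible pole in $A_b$ is a simple one at $0$, with residue $-i\frac{\theta_\circ(0)}{\theta_1'(0)}\frac f{U_n}(0)$. Let $f$ and $w$ be evaluated at $s+ib\in\gamma$. Then \eqref{Ujump} and \eqref{Kjump} give
\[
\Omega(s-ib)=f\,\e^{w}F_n(s+ib),\qquad \Omega(s+ib)=-f\,\e^{w}F_n(s-ib).
\]
Therefore $\langle f,G_n\rangle=\oint_{\partial A_b}\Omega\,\d p$, and the residue theorem gives the formula. If $f\in\PP_{n-1}$, then $f/U_n$ vanishes at $0$. \QED

From now on $\epsilon'=(\epsilon+\epsilon_0)/2$ and $c'=c(\epsilon')$, so that $c'>c>0$.

\begin{lemma}[Faber section]\label{lemfaber}
For $n\ge1$ there is $P_n\in\PP_n$ with $P_n(p)=\kappa_np^{-n}(1+\OO(p))$ such that
\[
P_n(p)=F_n(p)+F_n(p-\tau)+\OO(\e^{-nc'})\qquad\text{uniformly for } |\Im p-b|\le\epsilon .
\]
In particular $\|P_n-G_n\|=\OO(\e^{-nc'})$.
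\end{lemma}

\noindent{\bf Proof.}
The kernel
\[
Z(p,q)=\zeta(q-p)-\zeta(q)+\zeta(p-\D)+\zeta(\D)
\]
is elliptic in each variable. As a function of $q$ it has simple poles at $p$ and $0$, has residue $1$ at $p$, and vanishes at $\D$. Write $F_n(q)=\sum_{j\le n}a_jq^{-j}$ near $0$, with $a_n=\kappa_n$. Expanding $\zeta(q-p)$ in powers of $q$, we see that
\[
P_n(p):=-\res_{q=0}F_n(q)Z(p,q)
={\rm const}+a_1\big(\zeta(p)-\zeta(p-\D)\big)+\sum_{j=2}^n a_j\frac{(-1)^{j-1}}{(j-1)!}\,\zeta^{(j-1)}(p).
\]
This function belongs to $\PP_n$ and has the same principal part at $0$ as $F_n$.

Now let $|\Im p-b|\le\epsilon$. The wider cylinder $A_{b+\epsilon'}$ contains exactly two points congruent to $p$, namely $p$ and $p-\tau$. The pole of $F_n$ at $\D$ is cancelled by the zero of $Z$. The residue theorem therefore gives
\[
F_n(p)+F_n(p-\tau)-P_n(p)=\frac1{2\pi i}\oint_{\partial A_{b+\epsilon'}}F_n(q)\,Z(p,q)\,\d q .
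\]
On this contour $F_n=\OO(\e^{-nc'})$ by Proposition \ref{propg}(2). The kernel is uniformly bounded there, because $\epsilon<\epsilon'<b$ keeps $q-p$, $q$ and $p-\D$ away from the lattice. \QED

The last lemma combines the standard inequalities of Bernstein--Walsh and Nikolskii type.

\begin{lemma}[From $L^2$ to pointwise bounds]\label{lemgrowth}
If $n\ge1$ and $f\in\PP_n$, then $|f|\le C\sqrt n\,\|f\|\,|U_n|$ on $A_b$.
\end{lemma}

\noindent{\bf Proof.}
Let $m=\max_\gamma|f|$. By \eqref{Ujump} and the maximum principle for $f/U_n$, we have $|f|\le Cm|U_n|$ on $A_b$. It remains to show that $m\le C\sqrt n\,\|f\|$.

In $A_b$, within distance $b/(2n)$ of the boundary, $|\Phi|\le1+C/n$ and hence $|U_n|\le C$. These two collars make up the $b/(2n)$-neighbourhood of $\gamma$ in $\E$, so $|f|\le Cm$ on that neighbourhood. Cauchy's estimate gives $|f'|\le Cnm$ on $\gamma$. Thus $|f|\ge m/2$ on an arc of length $1/(Cn)$, and $\|f\|^2\ge m^2/(Cn)$. \QED

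We now put the three lemmas together.

\begin{proposition}\label{propmain}
Uniformly in the two collars $b-\epsilon\le\pm\Im p\le b$,
\begin{equation}\label{main}
\kappa_n\pi_n(p)=F_n(p)+F_n(p\mp\tau)+\OO(\e^{-nc})\,|U_{n-1}(p)| .
\end{equation}
\end{proposition}

\noindent{\bf Proof.}
Let $n\ge2$. The difference $f=\kappa_n\pi_n-P_n$ belongs to $\PP_{n-1}$. It is therefore orthogonal to $\pi_n$ and, by Lemma \ref{lemorth}, to $G_n$. Hence
\[
\|f\|^2=\langle f,\kappa_n\pi_n-P_n\rangle=\langle f,G_n-P_n\rangle\le\|f\|\,\|G_n-P_n\| ,
\]
and Lemma \ref{lemfaber} gives $\|f\|=\OO(\e^{-nc'})$. By Lemma \ref{lemgrowth},
\[
|f|\le C\sqrt n\,\e^{-nc'}|U_{n-1}|\le C\e^{-nc}|U_{n-1}|\qquad\text{on }A_b .
\]
Add to $f$ the formula for $P_n$ from Lemma \ref{lemfaber}, taken at $p$ in the upper collar and at $p+\tau$ in the lower one. Its error term is absorbed, because $|U_{n-1}|\ge1/C$ on $A_b$. \QED

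\subsection{Epilogue: proof of Theorem \ref{thmmain}}

\paragraph{1. Away from the support.}
The function $h=(\kappa_n\pi_n-F_n)/U_{n-1}$ is analytic on $A_b$, since the terms $\kappa_np^{-n}$ cancel. It satisfies $h(p+1)=(-1)^nh(p)$. If $\Im p=\pm(b-\epsilon)$, then $p\mp\tau\in\partial A_{b+\epsilon}$, so $F_n(p\mp\tau)=\OO(\e^{-nc})$ by Proposition \ref{propg}(2). Thus \eqref{main} shows that $h=\OO(\e^{-nc})$ on $\partial A_{b-\epsilon}$. By the maximum principle,
\begin{equation}\label{outer}
\kappa_n\pi_n=F_n+\OO(\e^{-nc})\,U_{n-1}\qquad\text{on }A_{b-\epsilon}.
\end{equation}
Item 1 follows on dividing by $\kappa_n$. Indeed, by \eqref{kappa},
\[
\frac{U_{n-1}(p)}{\kappa_n}=\frac{\e^{\ell}\,\Phi(p-\D)}{K_n(0)\Phi(-\D)}\ \e^{-S_\infty}\e^{(n-1)g(p)+S(p)},
\qquad\text{and}\qquad |\Phi(p-\D)|\le\frac{C}{{\rm dist}(p,\D)} .
\]

\paragraph{2. On the support.}
On $\gamma$ the function $U_{n-1}$ is uniformly bounded by \eqref{Ujump}, so \eqref{main} becomes
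\begin{equation}\label{inner}
\kappa_n\pi_n=G_n+\OO(\e^{-nc})\qquad\text{on }\gamma .
\end{equation}
By \eqref{kappa} and \eqref{defG}, this is item 2.

\paragraph{3. Density of the zeros.}
The function $K_n$ has no zeros on $\partial A_b$, so $|F_n|\ge1/C$ there. For $s\in[0,2]$ we can therefore write $G_n(s+ib)=2|F_n(s+ib)|\cos\Theta_n(s)$, with a continuous phase $\Theta_n=n\psi+\OO(1)$. By \eqref{inner}, for large $n$ the sign of $\kappa_n\pi_n$ is $(-1)^k$ wherever $\Theta_n=k\pi$.

Along an arc $I$ the phase increases by $n\pi\mu_0(I)+\OO(1)$, by Proposition \ref{propg}(3). At the points where it first reaches successive multiples of $\pi$, the signs of $\pi_n$ alternate. Hence the interior of $I$ contains at least $n\mu_0(I)-\OO(1)$ zeros. The same bound holds for the complementary arc, and there are at most $n+1$ zeros in all, which gives the matching upper bound. The limit for continuous $\phi$ follows by uniform approximation with step functions.

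\paragraph{4. The extra zero.}
Let $n$ be even. The function $\pi_n/U_n$ vanishes at $x_n\in\alpha$, even if $x_n=\D$. Dividing \eqref{outer} by $U_n=\Phi U_{n-1}$ and using $|\Phi|\ge1$, we get $K_n(x_n)=\OO(\e^{-nc})$. The only zero of $K_n=\theta_2/\theta_4$ on $\alpha$ is the simple one at $\frac12$, so $x_n=\frac12+\OO(\e^{-nc})$.

\paragraph{5. The norms.}
We apply \eqref{inner} and then Lemma \ref{lemorth} with $f=\kappa_n\pi_n$, for which $(f/U_n)(0)=K_n(0)$:
\[
\kappa_n^2\|\pi_n\|^2=\langle\kappa_n\pi_n,G_n\rangle+\OO(\e^{-nc})
=2\pi\,\frac{\theta_\circ(0)\,\theta_\star(0)}{\theta_1'(0)\,\theta_4(0)}+\OO(\e^{-nc}).
\]
By \eqref{kappa} and \eqref{defg},
\[
\kappa_n^{-2}=\e^{2(n-1)\ell-2S_\infty}\,\frac{\theta_1'(0)^2}{\theta_\star(0)^2}\,\frac{\theta_1(\D)^2}{\theta_4(\D)^2}.
\]
Multiplying the two gives item 5 and completes the proof. \QED

\section{Conclusion and open problems}

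In the steepest descent analysis, the topology of the torus enters through the invertibility of a singular integral operator with a matrix kernel. Here nothing has to be inverted, because an orthogonal projection has norm at most one. The topology appears only in the factor $K_n$, which makes $F_n$ single-valued and satisfies \eqref{Kjump}.

Positivity of the weight is essential in Proposition \ref{propmain}, so the argument does not apply to complex weights. We have also not sought the best exponent. The jump in the final Riemann--Hilbert problem of \cite{B} has size $\OO(\e^{-2nc})$, which points to a rate better than both the one stated there and ours.

It would be interesting to apply the three lemmas to real curves of higher genus. The natural replacement for $K_n$ is the reproducing kernel of a Hardy space of character-automorphic functions on the complement of the support, as in \cite{Widom}. We leave this open.

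\appendix
\section{Comparison with the formulas of \cite{B}}\label{appdict}

This appendix is not used in the proofs. The formulas of \cite{B} are written in the strip $0<\Im p<2b$ and are extended with period $\tau$. The boundary value $p_+$ on $\gamma$ used there is our $s-ib$.

\paragraph{The $g$-function and the amplitude.}
By \eqref{shift} and parity, $\theta_1(p\pm\tau)=\pm i\,\e^{\mp i\pi p-i\pi\tau/2}\theta_4(p)$. It follows that
\[
\e^{-i\pi(p-\frac\tau2)+\frac{i\pi}2}\,\frac{\theta_1(p-\tau)}{\theta_1(p)}=\Phi(p),\qquad
\e^{i\pi(p-\frac\tau2)-\frac{i\pi}2}\,\frac{\theta_1(p)}{\theta_1(p-\tau)}=\Phi(p-\tau).
\]
These are the expressions of \cite{B} for $\e^{g-\ell}$ below and above $\gamma$. At $p=s+\frac\tau2$ the second one is the oscillating factor in the formula on $\gamma$. In the same way,
\[
\e^{-i\pi p}\,\frac{\theta_1(\D)\,\theta_1(p-\D-\tau)}{\theta_1(\D+\tau)\,\theta_1(p-\D)}=\frac{\Phi(p-\D)}{\Phi(-\D)},
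\]
so $M_n$ is the entry $M_{11}$ of the model solution in \cite{B}.

\paragraph{The Szeg\H o function and the rate.}
The Szeg\H o function of \cite{B} is bounded and analytic on $\E\setminus\gamma$ and satisfies \eqref{Sjump}. These conditions determine its Fourier coefficients, so it equals \eqref{defS}. The exponent of \cite{B} is $c_0=\frac12\min_{\gamma\pm i\epsilon}\Re(g-\ell)=c/2$.

\paragraph{Misprints.}
Three constants in the arXiv version of \cite{B} need adjusting.
\begin{itemize}
\item[-] The expression printed for the positive number $\e^\ell$ evaluates to $-\theta_1'(0)/\theta_4(0)$. Its sign should be reversed.
\item[-] The formula for $\|\pi_n\|^2$ contains the factor $\e^{-i\pi\tau-2i\pi\D}/\theta_1(\D+\tau)^2=-1/\theta_4(\D)^2$ and is negative as printed. With the sign reversed it is our item 5.
\item[-] The density of zeros has the denominator $2\pi$ in the introduction of \cite{B} and $\pi$ in the theorem proved there. The latter is correct, by Proposition \ref{propg}(3).
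\end{itemize}

\end{document}
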